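\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Homogenization of the principal eigenpair]{Short proofs for the periodic homogenization of the principal eigenpair of elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of D\'avila, Rodr\'iguez-Paredes and Topp on periodic homogenization of the principal eigenpair of a $1$-homogeneous, uniformly elliptic operator. Convergence is obtained by minimizing the eigenfunctions over lattice translates, which produces a supersolution of the cell problem. The linear rates for the eigenvalue and for the eigenfunction both come from a single contact point. No higher order correctors, boundary correctors or minimax formulas are used.
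\end{abstract}

\maketitle

\section{Introduction.}

Let $\Omega\subset\R^N$ be a smooth bounded domain. A uniformly elliptic linear operator in $\Omega$ has exactly one Dirichlet eigenvalue with a positive eigenfunction, and this eigenvalue is simple; see Berestycki, Nirenberg and Varadhan~\cite{BNV}. The same holds for positively homogeneous fully nonlinear operators $G$, by work of Quaas and Sirakov~\cite{QS}, Ishii and Yoshimura, and Armstrong~\cite{A}. Writing $G[\phi]=G(x,\phi,D\phi,D^2\phi)$, this principal eigenvalue is
\begin{equation}\label{caract}
\lambda_1^+(G)=\sup\{\lambda:\ G[\phi]\le-\lambda\phi\ \text{ in $\Omega$ for some positive }\phi\in C(\Omega)\}.
\end{equation}
All equations and inequalities are meant in the viscosity sense.

\medskip

D\'avila, Rodr\'iguez-Paredes and Topp~\cite{DRT} studied the principal eigenpair under periodic homogenization. The aim of this note is to simplify the proofs of their three theorems. We first fix the assumptions. Let $M^\pm$ be the Pucci operators with ellipticity constants $0<\theta\le\Theta$, and put
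\[
\cM^\pm(r,p,X)=M^\pm(X)\pm C_1(|p|+|r|).
\]
We consider $F:\Omega\times\T^N\times\R\times\R^N\times S^N\to\R$ such that, for all $J=(r,p,X)$ and $J'$ in $\R\times\R^N\times S^N$ and all $\alpha\ge0$,
\begin{gather}
\cM^-(J')\le F(x,y,J+J')-F(x,y,J)\le\cM^+(J'),\label{elliptic}\\
F(x,y,\alpha J)=\alpha F(x,y,J),\label{homo}\\
|F(x,y,J)-F(x',y',J)|\le C_2(|x-x'|+|y-y'|)(1+|J|).\label{lip}
\end{gather}
Here $|J|=|r|+|p|+|X|$, and $|X|$ is the operator norm. The hypotheses of~\cite{DRT} are these, without the factor $1+|J|$ in~\eqref{lip}, so they imply ours. We insert the factor because without it~\eqref{homo} forces $F$ to be independent of $(x,y)$. With it, all uniformly elliptic Bellman--Isaacs operators with uniformly bounded and uniformly Lipschitz coefficients are allowed.

The effective operator is defined by letting $\bar F(x,r,p,X)$ be the only constant $c$ for which the cell problem
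\begin{equation}\label{cell}
F(x,y,r,p,X+D^2v(y))=c\quad\text{in }\T^N
\end{equation}
has a continuous solution $v$, called a corrector; see Evans~\cite{E}. For $\epsilon\in(0,1)$ put $F^\epsilon[\phi]=F(x,x/\epsilon,\phi,D\phi,D^2\phi)$. Let $(u^\epsilon,\lambda^\epsilon)$ and $(u,\bar\lambda)$ be the principal eigenpairs,
\[
\left\{\begin{array}{rll}F^\epsilon[u^\epsilon]&=-\lambda^\epsilon u^\epsilon&\text{in }\Omega,\\ u^\epsilon&=0&\text{on }\partial\Omega,\end{array}\right.
\qquad
\left\{\begin{array}{rll}\bar F[u]&=-\bar\lambda u&\text{in }\Omega,\\ u&=0&\text{on }\partial\Omega,\end{array}\right.
\]
with $u^\epsilon,u>0$ in $\Omega$ and $\|u^\epsilon\|_\infty=\|u\|_\infty=1$. The main result is Theorem~1.1 of~\cite{DRT}.

\begin{teo}\label{teo1}
Assume \eqref{elliptic}--\eqref{lip}. As $\epsilon\to0$, we have $\lambda^\epsilon\to\bar\lambda$, and $u^\epsilon\to u$ uniformly on $\bar\Omega$.
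\end{teo}

For linear operators, results of this kind go back to Osborn~\cite{O} and Kesavan~\cite{K}. As in~\cite{DRT}, we argue by compactness and uniqueness, so the real task is to identify the limit equation. There this is done by the perturbed test function method~\cite{E}. The corrector is not $C^2$, so the argument involves a gradient estimate for it, a second layer of test functions, and a comparison principle for $F^\epsilon$ in small balls.

We avoid these steps by never adding the corrector to a test function. Instead we make the \emph{solutions} periodic, by minimizing over lattice translates, and obtain a supersolution of~\eqref{cell} directly. No homogenization theorem is quoted. The boundary Lipschitz estimate and the separate treatment of $\limsup\lambda^\epsilon$ and $\liminf\lambda^\epsilon$ in~\cite{DRT} are not needed either. The ingredients are familiar. Test functions of the form $\phi+\epsilon^2\psi(x/\epsilon)$ are due to Evans, and relaxed limits to Barles and Perthame~\cite{BP}. Alvarez and Bardi~\cite{AB} use a complementary device in singular perturbations: they minimize over the fast variable, whereas we retain it and minimize over the slow one.

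\medskip

We next turn to rates. In~\cite{DRT} the rate for the eigenvalue is derived from the Donsker--Varadhan formula and the third and fourth order expansions of Kim and Lee~\cite{KL}. The rate for the eigenfunction is derived, for linear operators, from an auxiliary homogenization problem and a further compactness argument. One corrector is enough for both, with no convexity or linearity.

\begin{teo}\label{teo2}
Assume \eqref{elliptic}--\eqref{lip} and $u\in C^2(\bar\Omega)$. Suppose there is $w\in C^2(\bar\Omega\times\T^N)$ such that, for each $x\in\Omega$, $w(x,\cdot)$ is a corrector at $(x,u(x),Du(x),D^2u(x))$. Then
\begin{equation}\label{rate}
|\lambda^\epsilon-\bar\lambda|+\|u^\epsilon-u\|_\infty\le C\epsilon\quad\text{for all }\epsilon\in(0,1),
\end{equation}
where $C$ depends only on $F$, $\Omega$ and $\|w\|_{C^2}$.
\end{teo}

This is less regularity of $u$ and $w$ than the proofs in~\cite{DRT} use. The hypotheses are automatic in the two situations considered there.

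\begin{teo}\label{teo3}
Estimate~\eqref{rate} holds, with $C$ depending only on $F$ and $\Omega$, in each of the following cases:
\begin{enumerate}
\item[(a)] $F=\Tr(a(y)X)+b(y)\cdot p+c(y)r$, with $a,b,c$ Lipschitz on $\T^N$ and $a$ uniformly elliptic;
\item[(b)] $F=F(y,X)\in C^{4,1}(\T^N\times S^N)$ is convex in $X$ and satisfies \eqref{elliptic} and~\eqref{homo}.
\end{enumerate}
\end{teo}

Part (a) gives Theorem~1.3 of~\cite{DRT}, where $a,b,c\in C^6$; for another normalization of $u$, multiply $u$ and $u^\epsilon$ by the same constant. Part (b) gives Theorem~1.2 of~\cite{DRT}, which concerns the eigenvalue only. As we shall see, the hypotheses in (b) force $F$ to be linear. Theorem~\ref{teo2} does not rely on this fact.

The expansion $u+\epsilon^2w(x,x/\epsilon)$ is classical~\cite{BLP}; see also Guo, Tran and Yu~\cite{GTY} for linear Dirichlet problems, and Sprekeler and Tran~\cite{ST} for recent work on Isaacs equations. Sliding a multiple of an eigenfunction is a standard tool~\cite{BNV,QS,A}, and~\cite{DRT} uses it, with a boundary barrier, for the upper bound on $\lambda^\epsilon$. Our observation is that, if one slides from the side dictated by the sign of $\bar\lambda-\lambda^\epsilon$, the contact point stays away from $\partial\Omega$. That one point then controls the eigenvalue and, through Harnack's inequality, the eigenfunction.

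Section~\ref{sec2} proves Theorem~\ref{teo1}. Section~\ref{sec3} proves Theorem~\ref{teo2}, and Section~\ref{sec4} deduces Theorem~\ref{teo3}. The appendix checks that the standard properties of $\bar F$ persist under the weaker assumption~\eqref{lip}.

\section{Convergence of the eigenpair.}\label{sec2}

We use three standard facts. The first two are those which give a meaning to $\bar F$ and to the eigenpairs in Theorem~\ref{teo1}.

\smallskip
\noindent\textbf{(A) Principal eigenpairs} \cite[Section 2]{A}. If $G(x,J)$ satisfies \eqref{elliptic}--\eqref{lip}, then $\lambda_1^+(G)$ is finite and has an eigenfunction $\varphi\in C(\bar\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$. If $v\in C(\bar\Omega)$ is nonnegative and nontrivial, vanishes on $\partial\Omega$ and solves $G[v]=-\lambda v$, then $\lambda=\lambda_1^+(G)$ and $v$ is a multiple of $\varphi$.

\smallskip
\noindent\textbf{(B) The cell problem} (\cite[Section 3]{E}, \cite{IL}; see the appendix). Problem~\eqref{cell} is solvable for exactly one $c$, and $\bar F$ satisfies \eqref{elliptic}--\eqref{lip}, with a different $C_2$. The constant is unique because of the comparison principle on the torus: if $V:\T^N\to[0,\infty]$ is lower semicontinuous and $V\not\equiv\infty$, then
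\begin{equation}\label{comp}
F(x,y,r,p,X+D^2V)\le c\ \text{ in }\T^N\quad\Longrightarrow\quad\bar F(x,r,p,X)\le c.
\end{equation}

\smallskip
By~\eqref{elliptic} and~\eqref{homo}, both $F^\epsilon$ and $\bar F$ lie between $\cM^-$ and $\cM^+$. Hence~\eqref{caract} places $\lambda^\epsilon$ and $\bar\lambda$ in $[-C_1,\lambda_1^+(\cM^-)]$, the lower bound coming from $\phi\equiv1$. Fix $K$ with $|\lambda^\epsilon|,|\bar\lambda|\le K$ for all $\epsilon$, and set $\cP^\pm[\phi]=\cM^\pm[\phi]\pm K|\phi|$.

\smallskip
\noindent\textbf{(C) Krylov--Safonov estimates} (\cite[Theorem 3.6]{QS}, \cite[Theorem 2]{S}). Let $\delta\ge0$, and let $v\in C(\bar\Omega)$ satisfy $\cP^-[v]\le\delta$ and $\cP^+[v]\ge-\delta$ in $\Omega$. If $v=0$ on $\partial\Omega$, then $\|v\|_{C^\alpha(\bar\Omega)}\le C(\|v\|_\infty+\delta)$. If $v\ge0$ and $\Omega'\subset\Omega$ is compact, then $\max_{\Omega'}v\le C(\min_{\Omega'}v+\delta)$. Here $\alpha>0$ and $C$ depend only on $\cP^\pm$, $\Omega$ and $\Omega'$.

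\smallskip
The homogenization step is the following lemma.

\begin{lema}\label{limit}
Suppose $F^{\epsilon_k}[u_k]=-\lambda_ku_k$ in $\Omega$, where $\epsilon_k\to0$, $\lambda_k\to\lambda$, and $u_k\to v$ locally uniformly. Then $\bar F[v]=-\lambda v$ in $\Omega$.
\end{lema}

\begin{proof}
We show that $\bar F[v]\le-\lambda v$. The opposite inequality follows by applying this to $-u_k$ and the operator $-F(x,y,-J)$.

Let $\phi\in C^2$ be such that $v-\phi$ has a strict minimum over a closed ball $B\subset\Omega$ at its center $x_0$. Put $(r,p,X)=(v,D\phi,D^2\phi)(x_0)$ and $m_k=\min_B(u_k-\phi)$. For $k$ large and $y\in\T^N$, define
\begin{align*}
V_k(y)&=\min\Big\{\frac{(u_k-\phi)(x)-m_k}{\epsilon_k^2}:\ x\in B,\ \frac{x}{\epsilon_k}\equiv y \bmod\Z^N\Big\},\\
V(y)&=\liminf_{k\to\infty,\ y'\to y}V_k(y').
\end{align*}
Each $V_k$ is nonnegative and vanishes somewhere on the compact torus. So the same is true of the lower semicontinuous function $V$. By~\eqref{comp}, it suffices to prove
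\begin{equation}\label{super}
F(x_0,y,r,p,X+D^2V)\le-\lambda v(x_0)\quad\text{in }\T^N.
\end{equation}

Let $V-\psi$ have a minimum at $y_0$, where $\psi\in C^2(\T^N)$. Since $V\ge0$, we may assume as usual that the minimum is strict and global. Let $x_k$ minimize
\[
u_k(x)-\phi(x)-\epsilon_k^2\psi(x/\epsilon_k)
\]
over $B$. These functions converge uniformly to $v-\phi$, so $x_k\to x_0$. By the definition of $V_k$, the class $y_k$ of $x_k/\epsilon_k$ minimizes $V_k-\psi$ over $\T^N$. Pass to a subsequence along which $V_k(y_k')\to V(y_0)$ for some $y_k'\to y_0$. Any limit point $\bar y$ of $(y_k)$ then satisfies $(V-\psi)(\bar y)\le(V-\psi)(y_0)$, so $y_k\to y_0$.

For large $k$ the point $x_k$ is interior to $B$, and the equation for $u_k$ gives
\[
F\big(x_k,y_k,u_k(x_k),D\phi(x_k)+\epsilon_kD\psi(y_k),D^2\phi(x_k)+D^2\psi(y_k)\big)\le-\lambda_ku_k(x_k).
\]
In the limit, $F(x_0,y_0,r,p,X+D^2\psi(y_0))\le-\lambda v(x_0)$. This proves~\eqref{super}.
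\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo1}]
We have $|\lambda^\epsilon|\le K$, and hence $\cP^-[u^\epsilon]\le0\le\cP^+[u^\epsilon]$. By (C), every sequence $\epsilon_k\to0$ has a subsequence along which $\lambda^{\epsilon_k}\to\lambda$ and $u^{\epsilon_k}\to v$ uniformly on $\bar\Omega$. Then $v\ge0$, $\|v\|_\infty=1$ and $v=0$ on $\partial\Omega$. Lemma~\ref{limit} gives $\bar F[v]=-\lambda v$, so $(v,\lambda)=(u,\bar\lambda)$ by (A).
\end{proof}

\section{Rate of convergence for the eigenpair.}\label{sec3}

\subsection{Approximate eigenfunctions}
Let $d$ be the distance to $\partial\Omega$. For $k$ large, put $S=\{x\in\Omega:d(x)<1/k\}$, and choose $h\in C^2(\bar\Omega)$ with $2\le h\le3$ and $h=3-e^{-kd}$ in $S$. In $S$ we have $|Dd|=1$ and $e^{-kd}\ge1/e$. We can therefore fix $k$ so large that
\begin{equation}\label{barrier}
\cP^+[h]\le e^{-kd}(-\theta k^2+Ck)+3(C_1+K)\le-2\quad\text{in }S.
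\end{equation}
Let $\Omega'=\Omega\setminus S$, which is compact, and $m=\min_{\Omega'}u>0$. In this subsection $C$ denotes constants depending only on $\theta,\Theta,C_1,\Omega$ and $m$.

\begin{prop}\label{stab}
Let $\delta>0$, and suppose $U\in C^2(\bar\Omega)$ satisfies
\[
|U-u|\le\delta,\qquad|F^\epsilon[U]+\bar\lambda U|\le\delta\qquad\text{in }\Omega.
\]
Then $|\lambda^\epsilon-\bar\lambda|+\|u^\epsilon-u\|_\infty\le C\delta$.
\end{prop}

\begin{proof}
The left side is at most $2K+1$, so we may assume $\delta\le m/8$. Choose $\sigma\in\{1,-1\}$ with $\sigma(\bar\lambda-\lambda^\epsilon)\ge0$, and put $W=U+\sigma\delta h$. Then $|W-u|\le4\delta$ in $\Omega$, $W\ge m/2$ in $\Omega'$, and $\sigma W\ge\delta$ on $\partial\Omega$. By~\eqref{elliptic},
\begin{equation}\label{W}
\sigma(F^\epsilon[W]+\bar\lambda W)\le\delta(1+\cP^+[h]),\qquad|F^\epsilon[W]+\bar\lambda W|\le C\delta.
\end{equation}

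\emph{The eigenvalue.} The ratio $\sigma W/u^\epsilon$ tends to $+\infty$ at $\partial\Omega$, so it attains its minimum at some $x_0\in\Omega$. Let $t=W(x_0)/u^\epsilon(x_0)$. Then
\[
z:=\sigma(W-tu^\epsilon)\ge0,\qquad z(x_0)=0.
\]
Moreover $t>0$: if $\sigma=1$ then $W\ge u+\delta>0$, and if $\sigma=-1$ then $t=\max_\Omega W/u^\epsilon$. So $tu^\epsilon$ is an eigenfunction, and $W$ touches it at $x_0$, from above if $\sigma=1$ and from below if $\sigma=-1$. In both cases $\sigma(F^\epsilon[W]+\lambda^\epsilon W)(x_0)\ge0$. Together with~\eqref{W}, this gives
\[
0\le|\bar\lambda-\lambda^\epsilon|\,W(x_0)\le\delta\big(1+\cP^+[h](x_0)\big).
\]
By~\eqref{barrier} the right side is negative in $S$. Hence $x_0\in\Omega'$, so $W(x_0)\ge m/2$ and $|\bar\lambda-\lambda^\epsilon|\le C\delta$.

\emph{The eigenfunction.} It follows from this and~\eqref{W} that $|F^\epsilon[W]+\lambda^\epsilon W|\le C\delta$. If $\phi$ is a test function for $tu^\epsilon-W$, then $W+\phi$ is one for $tu^\epsilon$. Thus, by~\eqref{elliptic}, $tu^\epsilon-W$ satisfies the following pair of inequalities. So does $z$, since the pair is invariant under a change of sign:
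\[
\cP^-[z]\le C\delta,\qquad\cP^+[z]\ge-C\delta\qquad\text{in }\Omega.
\]
Since $z\ge0$ vanishes at $x_0\in\Omega'$, Harnack's inequality in (C) gives $z\le C\delta$ in $\Omega'$. On $\partial\Omega$ we have $z\le4\delta$. Now let $s=\max_{\bar\Omega}z/h$. If the maximum is attained in $\Omega'\cup\partial\Omega$, then $s\le C\delta$. Otherwise $sh$ touches $z$ from above at a point of $S$, where $-C\delta\le s\,\cP^+[h]\le-2s$. Again $s\le C\delta$.

Therefore $\|tu^\epsilon-u\|_\infty\le3s+4\delta\le C\delta$. As $u^\epsilon$ and $u$ both have norm one, $|t-1|\le C\delta$, and so $\|u^\epsilon-u\|_\infty\le C\delta$.
\end{proof}

\subsection{The two-scale expansion}

\begin{proof}[Proof of Theorem~\ref{teo2}]
Let $U(x)=u(x)+\epsilon^2w(x,x/\epsilon)$. Uniformly in $\Omega$,
\[
U=u+O(\epsilon^2),\quad DU=Du+O(\epsilon),\quad D^2U=D^2u+D^2_{yy}w(x,x/\epsilon)+O(\epsilon).
\]
By~\eqref{elliptic}, $F$ is Lipschitz in $(r,p,X)$. Using the cell problem, we get
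\begin{align*}
F^\epsilon[U]&=F\big(x,x/\epsilon,u,Du,D^2u+D^2_{yy}w(x,x/\epsilon)\big)+O(\epsilon)\\
&=\bar F[u]+O(\epsilon)=-\bar\lambda U+O(\epsilon).
\end{align*}
Now apply Proposition~\ref{stab} with $\delta=C\epsilon$.
\end{proof}

\section{Proof of Theorem~\ref{teo3}.}\label{sec4}

\begin{proof}[Case (a)]
Here $F(y,J)$ is linear in $J$ and satisfies \eqref{elliptic}--\eqref{lip}. Fix a basis $(e_i)$ of $\R\times\R^N\times S^N$, and let $\chi_i$ be a corrector at $e_i$, so that
\[
\Tr(a(y)D^2\chi_i)=\bar F(e_i)-F(y,e_i)\quad\text{in }\T^N.
\]
The coefficients and the right side are Lipschitz, so $\chi_i\in C^2(\T^N)$ by Schauder theory \cite[Chapter 6]{GT}. By linearity, $\sum J_i\chi_i$ is a corrector at $J=\sum J_ie_i$, and $\bar F(J)=\sum J_i\bar F(e_i)$. Thus $\bar F$ is a linear elliptic operator with constant coefficients, and Schauder theory gives $u\in C^\infty(\bar\Omega)$. Write $(u,Du,D^2u)(x)=\sum J_i(x)e_i$. Then $w(x,y)=\sum J_i(x)\chi_i(y)$ belongs to $C^2(\bar\Omega\times\T^N)$, and Theorem~\ref{teo2} applies.
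\end{proof}

\begin{proof}[Case (b)]
Since $F(y,\cdot)$ is homogeneous and differentiable at $0$,
\[
F(y,X)=\lim_{\alpha\downarrow0}\alpha^{-1}F(y,\alpha X)=\Tr(a(y)X),\qquad a(y)=D_XF(y,0).
\]
The matrix $a$ is of class $C^{3,1}$, and it is uniformly elliptic by~\eqref{elliptic}. So case (a) applies.
\end{proof}

\appendix
\section{The effective operator.}

The facts in (B) are classical. We record their proof because~\eqref{lip} is weaker than the assumption in~\cite{DRT}. The computation is that of Ishii and Lions \cite[Section III]{IL}; see Marchi~\cite{M} for related estimates. A solution $(v,\gamma)$ of~\eqref{cell} is provided by the vanishing discount method \cite[Lemma 3.1]{E}. By homogeneity we may take $|r|+|p|+|X|\le1$.

Let $(v,\gamma)$ solve~\eqref{cell} at $(x,r,p,X)$. Let $V$ be as in (B), and a supersolution of~\eqref{cell} at $(x',r,p,X)$ with constant $c$. View both as periodic functions on $\R^N$. For $\eta>0$, let $(y,y')$ maximize $v(y)-V(y')-|y-y'|^2/(2\eta)$. Comparing with the point $(y',y')$ gives
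\begin{equation}\label{close}
|y-y'|^2\le2\eta\,(v(y)-v(y')).
\end{equation}
Apply the theorem of sums \cite[Theorem 3.2]{CIL}, after truncating $V$ at a large height, which does not affect the maximum. We obtain $A,B\in S^N$ with
\begin{gather*}
\gamma\le F(x,y,r,p,X+A),\qquad F(x',y',r,p,X+B)\le c,\\
A\xi\cdot\xi-B\zeta\cdot\zeta\le3\eta^{-1}|\xi-\zeta|^2\quad\text{for all }\xi,\zeta\in\R^N.
\end{gather*}
In particular $A\le B$. Put $T=\Tr(B-A)$. For $|\zeta|=1$ and $0\le s\le1$, the choice $\xi=(1\pm s)\zeta$ yields $(s^2\pm2s)A\zeta\cdot\zeta\le T+3s^2/\eta$. Hence
\[
s|A|\le T+3s^2/\eta.
\]
Let $\rho=|x-x'|+|y-y'|$. If $\rho\le\theta/C_2$, we may take $s=C_2\rho/\theta$, and then \eqref{elliptic} and~\eqref{lip} give
\begin{equation}\label{key}
\gamma-c\le C_2\rho\,(2+|A|)-\theta T\le C(\rho+\rho^2/\eta).
\end{equation}

\emph{Comparison.} Take $x=x'$ and let $\eta\to0$. By~\eqref{close} and the uniform continuity of $v$, we have $\rho^2/\eta\to0$, so $\gamma\le c$. This proves the uniqueness of the constant and~\eqref{comp}. Uniqueness gives~\eqref{homo} for $\bar F$. By~\eqref{elliptic}, a nonnegative corrector at $(x,J)$ is a supersolution at $(x,J+J')$ with constant $\bar F(x,J)+\cM^+(J')$. So~\eqref{comp} gives the upper bound in~\eqref{elliptic} for $\bar F$, and exchanging $J$ and $J+J'$ gives the lower bound.

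\emph{Dependence on $x$.} This is needed only so that (A) applies to $\bar F$. We have $|\gamma|\le C$, so Harnack's inequality for $v-\min v$ bounds the oscillation of $v$ by $C$. The interior gradient estimate \cite[Theorem 2.1]{T} then shows that $v$ is Lipschitz, with a constant depending only on $N,\theta,\Theta,C_1,C_2$. Thus $|y-y'|\le C\eta$ by~\eqref{close}. Take for $V$ a nonnegative corrector at $(x',r,p,X)$, and $\eta=|x-x'|$. Then~\eqref{key} gives
\[
\bar F(x,r,p,X)-\bar F(x',r,p,X)\le C|x-x'|
\]
when $|x-x'|$ is small. For other $x,x'$ this follows from $|\bar F|\le C$. By symmetry and homogeneity, $\bar F$ satisfies~\eqref{lip}.

\begin{thebibliography}{99}

\bibitem{AB} O. Alvarez and M. Bardi, \emph{Singular perturbations of nonlinear degenerate parabolic PDEs: a general convergence result}, Arch. Ration. Mech. Anal. 170 (2003), 17--61.

\bibitem{A} S. N. Armstrong, \emph{Principal eigenvalues and an anti-maximum principle for homogeneous fully nonlinear elliptic equations}, J. Differential Equations 246 (2009), 2958--2987.

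\bibitem{BP} G. Barles and B. Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987), 557--579.

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{BNV} H. Berestycki, L. Nirenberg and S. R. S. Varadhan, \emph{The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. 47 (1994), 47--92.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DRT} G. D\'avila, A. Rodr\'iguez-Paredes and E. Topp, \emph{Periodic homogenization of the principal eigenvalue of second-order elliptic operators}, arXiv:2205.04963 (2022).

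\bibitem{E} L. C. Evans, \emph{Periodic homogenisation of certain fully nonlinear partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992), 245--265.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GTY} X. Guo, H. V. Tran and Y. Yu, \emph{Remarks on optimal rates of convergence in periodic homogenization of linear elliptic equations in non-divergence form}, Partial Differ. Equ. Appl. 1 (2020).

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{K} S. Kesavan, \emph{Homogenization of elliptic eigenvalue problems: Part 1}, Appl. Math. Optim. 5 (1979), 153--167.

\bibitem{KL} S. Kim and K.-A. Lee, \emph{Higher order convergence rates in theory of homogenization: equations of non-divergence form}, Arch. Ration. Mech. Anal. 219 (2016), 1273--1304.

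\bibitem{M} C. Marchi, \emph{Continuous dependence estimates for the ergodic problem of Bellman--Isaacs operators via the parabolic Cauchy problem}, ESAIM Control Optim. Calc. Var. 18 (2012), 954--968.

\bibitem{O} J. E. Osborn, \emph{Spectral approximation for compact operators}, Math. Comp. 29 (1975), 712--725.

\bibitem{QS} A. Quaas and B. Sirakov, \emph{Principal eigenvalues and the Dirichlet problem for fully nonlinear elliptic operators}, Adv. Math. 218 (2008), 105--135.

\bibitem{S} B. Sirakov, \emph{Solvability of uniformly elliptic fully nonlinear PDE}, Arch. Ration. Mech. Anal. 195 (2010), 579--607.

\bibitem{ST} T. Sprekeler and H. V. Tran, \emph{Analytical and numerical periodic homogenization of Hamilton--Jacobi--Bellman and Isaacs equations in a $W^{2,p}$ Cordes framework}, arXiv:2610.17142 (2026).

\bibitem{T} N. S. Trudinger, \emph{H\"older gradient estimates for fully nonlinear elliptic equations}, Proc. Roy. Soc. Edinburgh Sect. A 108 (1988), 57--65.

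\end{thebibliography}

\end{document}
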